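# Sharp rates of convergence to equilibrium for the Kompaneets equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballew, Iyer, Levermore, Liu and Pego proved that every solution of the Kompaneets equation converges in $L^1$ to a Bose–Einstein equilibrium. Their proof gives no rate. We show that there are exactly three regimes, with sharp rates $e^{-\lambda t}$ (where $\frac14<\lambda<2$), $t^{-3/2}e^{-t/4}$ and $1/t$, and we identify the leading profile in each. The second regime is the common boundary of the other two. The largest distance to the limit at time $t$, over all initial data, is $(\pi^4/9)/(t+\log^2t+O(\log t))$.

## 1. Introduction

The Kompaneets equation for the photon number density $n(x,t)$ is
$$n_t=\partial_xJ[n],\qquad J[n]=x^2n_x+(x^2-2x)n+n^2,\qquad x,t>0. \tag{1}$$
We require $J\to0$ as $x\to\infty$ and impose no condition at $x=0$. A datum $n^{\rm in}$ is *admissible* if it is measurable, bounded, nonnegative, not a.e. zero, and $x^2n^{\rm in}\to0$ at infinity. Write $N(t)=\int_0^\infty n\,dx$ and $a(t)=n(0^+,t)$. Set
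$$B_\mu=\frac{x^2}{e^{x+\mu}-1}\ \ (\mu\ge0),\qquad B=B_0,\qquad m=\frac{x^2e^x}{(e^x-1)^2},$$
$$N_c=\int_0^\infty B\,dx=2\zeta(3),\qquad M=\int_0^\infty m\,dx=\frac{\pi^2}3 .$$

### Previous results

Escobedo, Herrero and Velázquez [2] proved global well-posedness and showed that photons can be lost at $x=0$. Ballew, Iyer, Levermore, Liu and Pego [1] proved that $N'=-a^2$ and that $\|n(t)-B_\mu\|_1\to0$ for some $\mu\ge0$. For exponentially decaying data they also bound a weighted distance to $B_\mu$ by the entropy gap and the future loss, but they obtain no decay rate for either quantity.

For a simplified model on $(0,1)$, Levermore, Liu and Pego [3] obtained the rate $O(t^{-1/2})$ for data above the maximal equilibrium. Slow relaxation of a photon excess was observed numerically in [4]. To my knowledge, no rate has previously been proved for (1).

### New results

With $x=e^y$, define on $L^2(\mathbb R,dy)$
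$$H_\mu=-\partial_y^2+Q_\mu,\qquad Q_\mu=\frac94+\frac{x^2}4-x\coth\frac{x+\mu}2,\qquad \lambda_\mu=\inf\operatorname{spec}H_\mu .$$
Lemma 9 shows that $\lambda_0=\frac14$ and that $\lambda_\mu$ increases strictly from $\frac14$ to $2$. Let $\phi_\mu(y)>0$ be the solution of $H_\mu\phi=\lambda_\mu\phi$ that is square integrable near $+\infty$ and has $\phi_\mu(0)=1$. Put
$$\rho_\mu=\frac{x^{3/2}}{\sinh\frac{x+\mu}2},\qquad \Phi_\mu=-\partial_x(\rho_\mu\phi_\mu)\in L^1(0,\infty)\setminus\{0\}.$$

**Theorem 1 (three regimes).** Let $n^{\rm in}$ be admissible and let $B_\mu$ be the limit of the solution. Exactly one of the following holds as $t\to\infty$.

**(I) Subcritical.** $\mu>0$, and for some $A\in\mathbb R$,
$$n(t)=B_\mu+e^{-\lambda_\mu t}\big(A\Phi_\mu+o(1)\big)\quad\text{in }L^1 .$$

**(II) Threshold.** $\mu=0$, and for some $A\in\mathbb R$,
$$n(t)=B+t^{-3/2}e^{-t/4}\big(A\Phi_0+o(1)\big)\quad\text{in }L^1 .$$

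**(III) Slow.** $\mu=0$, and $\gamma(t)=(N(t)-N_c)/M$ satisfies
$$\gamma(t)=\frac{\pi^2/3}{t+\log^2t+O(\log t)},\qquad a(t)=\gamma(t)+\frac{\pi^2}{3}\,\frac{\log t}{t^2}+O(t^{-2}).$$
Moreover, $n(t)-B-\gamma(t)m$ is $O(t^{-2})$ in $L^1$ and $O(t^{-2}\log t)$ in $L^\infty$.

**Theorem 2 (optimal uniform rate).** Taking the supremum over all admissible data, with no restriction on their size and with $\mu=\mu(n^{\rm in})$,
$$\sup_{n^{\rm in}}\|n(t)-B_\mu\|_1=\frac{\pi^4/9}{t+\log^2t+O(\log t)}\qquad(t\to\infty).$$
There are absolute constants $C,c>0$ such that every solution of type (I) or (II) satisfies $\|n(t)-B_\mu\|_1\le Ce^{-ct}$ for $t\ge1$.

**Theorem 3 (which regime occurs).**

(a) The subcritical data and the slow data form relatively $L^1$-open subsets of the admissible data. The threshold data are their common boundary.

(b) Let $n^{\rm in}$ be a threshold datum. Every other admissible datum $\ge n^{\rm in}$ is slow, and every other one $\le n^{\rm in}$ is subcritical.

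(c) Let $\nu\ge0$, and suppose $\int_x^\infty n^{\rm in}\ge\int_x^\infty B_\nu$ for all $x\ge0$. If equality holds at $x=0$ and $n^{\rm in}\ne B_\nu$, then $\mu=\nu$, the solution has type (I) or (II), and $A\neq0$. If $\nu=0$ and the inequality is strict at $x=0$, then the solution is slow.

Part (c) applies to $B_\nu(x-1)\mathbf 1_{x>1}$. Hence the rates in (I) and (II) are attained for every $\mu$.

The proof uses the profiles $B+\gamma m$ from [1] and, following an idea in [3], a universal supersolution. Section 4 combines a two-norm estimate in the style of Lasota–Yorke [6] with an invariant-cone alternative as in Merle–Zaag [7]. Schrödinger forms of linear Kompaneets operators appear in [5]. Threshold decay of Schrödinger semigroups is a classical subject (cf. [8]), and we prove the version we need.

## 2. Tools

We use the following results for admissible data. They are stated in [1, §§2, 3, 5.1]; existence and uniqueness are due to [2].

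- **(K1)** There is a unique bounded nonnegative solution $n\in C([0,\infty);L^1)\cap C^{2,1}((0,\infty)^2)$. Each $n(t)$ is admissible, and $\partial_t\int_x^\infty n=-J[n]$ for $x,t>0$.
- **(K2)** The limit $a(t)$ exists for every $t>0$. Also $n_x\ge-C$ on $(0,2)\times[1,\infty)$, with $C$ depending on the solution.
- **(K3)** $N(t)=N(s)-\int_s^ta^2$ for $0\le s\le t$. If $s>0$, then $\int_s^tx^2|n_x(x,\tau)|\,d\tau\to0$ as $x\to0$. If $a(t)=0$, then $a=0$ on $(0,t)$.
- **(K4)** The flow preserves order and is an $L^1$ contraction. Let $\bar n\ge0$ be smooth on $[0,\infty)\times[0,T]$, with $\bar n,\bar n_x$ decaying exponentially in $x$. If $\bar n_t\ge\partial_xJ[\bar n]$ and $\bar n(\cdot,0)\ge n^{\rm in}$, then $\bar n\ge n$.
- **(K5)** $n(t)\to B_\mu$ in $L^1$ for some $\mu\in[0,\infty)$.

Put $b_\mu=x^2-2x+2B_\mu=x^2\coth\frac{x+\mu}2-2x$. The inequalities $1\le s\coth s\le1+s^2/3$ and direct computation give
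$$0\le b_0\le x^3/6,\qquad x^2m'=-b_0m,\qquad J[B+mu]=x^2mu_x+m^2u^2. \tag{2}$$
In particular $m'\le0$. We also have $m(0)=1$, $B\le\min(x,m)$ and $m\asymp(1+x)^2e^{-x}$.

**Lemma 4.** Let $z\in C^{2,1}((0,\delta]\times[t_0,t_1])$ be bounded above and satisfy $z_t\le x^2z_{xx}+bz_x+cz$, where $b\ge-Kx$ and $c\le K$. If $z\le0$ at $t=t_0$ and at $x=\delta$, then $z\le0$.

*Proof.* For $\eta>0$, the function $\eta e^{(2K+3)t}/x$ is a strict supersolution that blows up at $x=0$. So $z$ cannot touch it for a first time. Let $\eta\to0$. ∎

If $v$ is a supersolution or a subsolution of (1), then $z=n-v$ or $z=v-n$, respectively, satisfies this differential inequality with $b=x^2+2n$ and $c=2x-2+2v_x$. Thus we may compare $n$ with $v$ on $(0,\delta]$ whenever $z$ and $v_x$ are bounded above.

## 3. Bounds independent of the data

In Sections 3 and 4, constants do not depend on the solution unless stated otherwise.

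**Lemma 5.** Every solution satisfies $n(x,t)\le e^{354/\min(t,1)}(x+8)^2e^{-x}$.

*Proof.* Let $\bar n=e^\Theta$, where
$$\Theta=\frac{256}t+34t+2\log(x+8)-x+\frac{64x}{128+tx}.$$
Put $s=2/(x+8)\le\frac14$ and $r=8192/(128+tx)^2\le\frac12$. Then
$$\Theta_x=-1+s+r\le-\tfrac14,\qquad \Theta_{xx}\le0,\qquad \Theta_t=34-256t^{-2}-x^2r/128 .$$
Using $x^2s^2\le4$, $2x-x^2s\le16$ and $xs\le2$, we get
$$\frac{\partial_xJ[\bar n]}{\bar n}=x^2(\Theta_{xx}+\Theta_x^2+\Theta_x)+2x-2+2\bar n\Theta_x\le18+r\Big(4x-\frac{x^2}2\Big)-\frac{\bar n}2 .$$
Since $4x\le32+x^2/8$, it follows that
$$\frac{\bar n_t-\partial_xJ[\bar n]}{\bar n}\ge-\frac{256}{t^2}+\frac{rx^2}8+\frac{\bar n}2 .$$
If $tx\ge128$, then $rx^2/8\ge256t^{-2}$. If $tx\le128$, then $\bar n/2\ge32e^{128/t}\ge256t^{-2}$. So $\bar n$ is a supersolution.

A compactly supported datum lies below $\bar n(\cdot,\tau)$ for all small $\tau>0$. Applying (K4) and letting $\tau\to0$ gives $n\le\bar n$. The $L^1$ contraction extends this to all admissible data. This proves the claim for $t\le1$. For $t>1$, restart the solution at time $t-1$. ∎

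Thus there is an absolute constant $C_*\ge2$ with
$$n(t)\le C_*m\qquad(t\ge1). \tag{3}$$

*Remark.* By contraction and Lemma 5, the flow extends to all nonzero nonnegative $L^1$ data, and Theorems 1 and 2 hold for them. Lemma 5 also shows that the exponential decay assumed for the entropy identity in [1] is automatic at positive times. This answers the question, raised there, of whether that assumption can be dropped.

For $N>0$, define a profile $P_N$ of mass $N$ as follows. If $N\le N_c$, it is the equilibrium $B_\nu$ of that mass. If $N>N_c$, it is $B+\gamma_Nm$. Here $\gamma_N=(N-N_c)_+/M$ for all $N$. Then
$$J[P_N]=\gamma_N^2m^2,\qquad P_N(0)=\gamma_N,\qquad \partial_xP_N\le1,\qquad 0\le\partial_NP_N\le m/2. \tag{4}$$
For the third claim, write $B_\nu=x^2f$, so that $B_\nu'=2xf-x^2f(1+f)\le1$. The fourth follows from $x^2e^{-x-\nu}\le-\partial_\nu B_\nu\le e^{-\nu}m$ and $M>2$. Monotonicity gives $\|P_N-P_{N'}\|_1=|N-N'|$.

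Define
$$\|w\|_\omega^2=\int_0^\infty e^{x/2}w^2dx,\qquad d(t)=\|n(t)-P_{N(t)}\|_\omega,\qquad \gamma(t)=\gamma_{N(t)}.$$
We have $\|w\|_1\le\sqrt2\|w\|_\omega$. By (3), $d$ and $\gamma$ are uniformly bounded for $t\ge1$.

For a fixed $P=P_N$, the functions $w=n-P$ and $V=\int_x^\infty w$ satisfy
$$w_t=\big(x^2w_x+bw+\gamma_N^2m^2\big)_x,\qquad V_t=x^2V_{xx}+bV_x-\gamma_N^2m^2, \tag{5}$$
where $b=x^2-2x+n+P$.

**Lemma 6.** Let $P=P_N$ with $N\le C_*M$, and let $\delta>0$. For $s\ge t\ge0$,
$$\|n(s)-P\|_1\le\|n(t)-P\|_1+\gamma_N^2(s-t). \tag{6}$$
For $t\ge2$ and $x\ge\delta$,
$$|n(x,t)-P(x)|\le C_\delta\big(\|n(t-1)-P\|_1+\gamma_N^2\big),\qquad |n_x(x,t)|\le C_\delta m(x). \tag{7}$$
Finally, $d(t)+\gamma(t)\to0$ as $t\to\infty$, uniformly over all admissible data.

*Proof.* By (4), $P$ is a supersolution, so the solution $\tilde n$ with datum $P$ stays below $P$. Then (K3) gives $\|P-\tilde n(\tau)\|_1\le\gamma_N^2\tau$, and contraction gives (6).

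Near a point $x_1\ge2$, rescale time by the factor $x_1^2$. On $|x-x_1|<1$, equation (5) becomes uniformly parabolic with uniformly bounded coefficients. So does (1), written as
$$n_t=x^2n_{xx}+(x^2+2n)n_x+(2x-2)n.$$
The leading coefficient $(x/x_1)^2$ is uniformly smooth. The interior $L^1$–$L^\infty$ estimate for $w$ and the interior $W^{2,1}_p$ estimate for $n$ (see [9]), together with (6) and (3), give (7) at $x_1$. On $[\delta,2]$ no rescaling is needed.

By (3) and (7), the set of all possible $n(2)$ is totally bounded in $L^1$. Both the flow and the map sending a datum to its limit are $1$-Lipschitz. Applying (K5) to a finite $\varepsilon$-net shows that $\|n(t)-B_\mu\|_1\to0$ uniformly. By (3) and (4), both $\gamma(t)$ and $d(t)^2$ are at most $C\|n(t)-B_\mu\|_1$. ∎

## 4. A dichotomy

**Lemma 7.** There is an absolute $T\ge1$ with the following property. For $t\ge2$, put $d=d(t)$, $\gamma=\gamma(t)$ and $\ell=N(t)-N(t+T)$. Then
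$$\int_t^{t+T}(a-\gamma)^2(a+\gamma)\,ds\le C(d^2+\gamma^4),\qquad \ell\le C(d^{4/3}+\gamma^2), \tag{8}$$
$$d(t+T)\le\tfrac14d+C(d^{4/3}+\gamma^2),\qquad \sup_{t\le s\le t+T}d(s)\le C(d+\gamma^2). \tag{9}$$

*Proof.* Freeze $P=P_{N(t)}$, and let $w(s),V(s)$ be as in (5). Until $T$ and $\delta$ are chosen below, $C$ is independent of them.

*Step 1: energy estimate.* Multiply the equation for $w$ by $e^{x/2}w$, integrate over $x>\varepsilon$ and in time, and let $\varepsilon\to0$. The boundary term containing $\varepsilon^2w_x$ vanishes by (K3). The terms at infinity vanish by (3) and (7). In the time-integrated sense, we obtain
$$\frac12\frac{d}{ds}\|w\|_\omega^2+\|xw_x\|_\omega^2+\frac13(a-\gamma)^2(2a+\gamma)$$
$$=\int e^{x/2}\Big(2x-\frac{x^2}8-1+P'-\frac P6-\frac n3\Big)w^2dx+\gamma^2\int e^{x/2}(m^2)'w\,dx .$$
The last term on the left is the boundary contribution $\gamma w(0)^2+\frac23w(0)^3$, with $w(0)=a-\gamma$.

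By (4), the bracket is at most $2x-x^2/8$. This is at most $8$ everywhere and at most $\frac1{16}$ outside $I=[\frac1{32},16]$. Since $w=-V_x$, interpolation on $I$ gives
$$8\int_Ie^{x/2}w^2dx\le\tfrac14\|xw_x\|_\omega^2+C\|V\|_\infty^2 .$$
We also have the Hardy inequality
$$\|w\|_\omega^2\le\int(xe^{x/2})'w^2dx\le2\|w\|_\omega\|xw_x\|_\omega .$$
Combining these with Young's inequality yields
$$\frac d{ds}\|w\|_\omega^2+\frac18\|w\|_\omega^2+\frac23(a-\gamma)^2(a+\gamma)\le C\big(\|V\|_\infty^2+\gamma^4\big). \tag{10}$$

By (6), $\|V(s)\|_\infty\le\sqrt2\,d+\gamma^2T$ on $[t,t+T]$. Hence (10) gives
$$\sup_{[t,t+T]}\|w\|_\omega\le Cd+C_T\gamma^2, \tag{11}$$
as well as the first bound in (8), with a constant $C_T$. That bound controls $\int|a-\gamma|^3$. Since $\ell\le2T\gamma^2+2\int(a-\gamma)^2$, Hölder's inequality gives the second bound.

*Step 2: decay of $V$.* Let $0<\delta<1$. We have $|V(0,s)|=N(t)-N(s)\le\ell$. By Cauchy–Schwarz,
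$$|V|\le\ell+2\sqrt\delta\,\|w\|_\omega\qquad\text{for }x\notin(\delta,1/\delta).$$
On $[\delta,1/\delta]$, the drift $b$ in (5) is bounded in terms of $\delta$ alone. For $K=K(\delta)$ large, the function $\psi=2-e^{-Kx}\in[1,2]$ therefore satisfies $x^2\psi''+b\psi'\le-c_\delta\psi$ there, with $c_\delta>0$. The maximum principle gives
$$\|V(s)\|_\infty\le2e^{-c_\delta(s-t)}\|V(t)\|_\infty+\ell+2\sqrt\delta\sup_{[t,t+T]}\|w\|_\omega+\gamma^2T .$$

Insert this and (11) into (10) on $[t+T/2,t+T]$ to get
$$\|w(t+T)\|_\omega\le C\big(e^{-T/32}+e^{-c_\delta T/2}+\sqrt\delta\big)d+C\ell+C_T\gamma^2 .$$
Choose $\delta$ small and then $T$ large, so that the coefficient of $d$ is at most $\frac14$. By (4), $d(s)\le\|w(s)\|_\omega+C\ell$. Together with (8) and (11), this proves (9). ∎

**Proposition 8.** Every solution satisfies exactly one of the following.

- **(F)** $\|n(t)-B_\mu\|_1\le Ce^{-ct}$ for $t\ge1$, with absolute $C,c>0$.
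- **(S)** $\mu=0$, $M/\gamma(t)=t+O(\sqrt t)$ and $d(t)=O(\gamma(t)^2)$, with constants depending on the solution.

The data satisfying (S) form a relatively $L^1$-open set.

*Proof.* By Lemma 6, there is an absolute time $t_1\ge2$ after which $d$ and $\gamma$ are as small as needed below. In particular,
$$d(t+T)\le\tfrac12d(t)+C\gamma(t)^2\qquad(t\ge t_1). \tag{12}$$

Suppose first that $\gamma(t)\le d(t)$ for all $t\ge t_1$. Then $d(t+T)\le\frac34d(t)$. By (8),
$$\|n(t)-B_\mu\|_1\le\sqrt2\,d(t)+N(t)-N(\infty)\le C\sum_{j\ge0}d(t+jT).$$
This gives (F); the times $1\le t\le t_1$ are covered by (3).

Otherwise $d(t_2)<\gamma(t_2)$ for some $t_2\ge t_1$. This is an open condition on the datum, by (K4), (3) and (4). Let $d_j,\gamma_j$ be the values at time $t_2+jT$. If $d_j<\gamma_j$, then (8) and (12) give $\gamma_{j+1}\ge\frac9{10}\gamma_j$ and $d_{j+1}\le\frac34\gamma_j$. Hence $d_j<\gamma_j$ for all $j$, and
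$$\frac{d_{j+1}}{\gamma_{j+1}^2}\le\frac{50}{81}\,\frac{d_j}{\gamma_j^2}+C .$$
So $N(t)>N_c$ for all $t$, which forces $\mu=0$. The last inequality and (9) also give $d=O(\gamma^2)$.

Now (8) yields
$$\int_t^{t+1}\big(a(s)-\gamma(t)\big)^2ds=O(\gamma(t)^3), \tag{13}$$
so that $\int_t^{t+1}a^2=\gamma^2+O(\gamma^{5/2})$. By (K3), the $C^1$ function $g(t)=\int_t^{t+1}\gamma(s)\,ds$ satisfies
$$g=\gamma+O(\gamma^2),\qquad g'=-g^2/M+O(g^{5/2}). \tag{14}$$
Thus $(M/g)'=1+O(g^{1/2})$. This gives first $M/g\sim t$ and then (S). Clearly (F) and (S) exclude each other. ∎

## 5. The slow regime

We show that (S) implies (III). In Sections 5 and 6, constants may depend on the solution, and $t$ is large.

Let $u=(n-B)/m$, and let $g$ be as in (14). By (2),
$$u_t-\mathcal Au=2m'u^2,\qquad \mathcal A=x^2\partial_x^2+\beta\partial_x,\qquad \beta=2x-b_0+2mu .$$
Since $mu\ge-x$, we have $\beta\ge-x$ on $(0,1]$, so Lemma 4 applies there. By (7), and because $\gamma$ changes by $O(g^2)$ in unit time,
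$$\sup_{x\ge1}|n-B-\gamma m|=O(g^2),\qquad u(1,t)=g+O(g^2). \tag{15}$$

*Step 1: $u=g+O(g^{4/3})$ on $(0,1]$.* Let $h=g^{4/3}$ and $w=m(u-\gamma)$. Then $\|w\|_2\le Cg^2=Ch^{3/2}$, and $w_x\ge-C$ on $(0,2)$ by (K2). Averaging over $[x,x+h]$ gives $w\le Ch$ on $(0,1]$. Averaging over $[x-h,x]$ gives $w\ge-Ch$ on $[h,1]$. On $(0,h)$, the slope bound gives $w\ge a-\gamma-Ch$. In particular $|u|\le Cg$ on $(0,1]$.

By (13), there is a time $s\in[t-1,t]$ with $|a(s)-\gamma(s)|\le Cg^{3/2}$. At that time, $u\ge g-Ch$ on all of $(0,1]$. Since $u_t-\mathcal Au\ge-Cg^2$, Lemma 4 and (15) carry this bound to time $t$.

*Step 2: the boundary layer.* Let $\xi=x+g$. Step 1 and (2) give, on $(0,1]$,
$$\beta\ge\tfrac{11}6x+g,\qquad \mathcal A\log\xi=-\frac{x^2}{\xi^2}+\frac\beta\xi=1+O\Big(x^2+\frac g\xi\Big).$$
Define
$$z=u-g+\frac{g^2}M\log\xi,\qquad Z=g^2(2-x)+g^{5/2}\xi^{-1/2},\qquad E=g^2x+g^{5/2}\xi^{-1/2}.$$
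By (14) and $m'=O(x)$,
$$(\partial_t-\mathcal A)z=2m'u^2-g'-\frac{g^2}M\mathcal A\log\xi+O(g^3|\log g|)=O(E).$$
Next, $Z_t=O(g^3)$, and
$$-\mathcal AZ\ge g^2\beta+\tfrac12g^{5/2}\xi^{-3/2}\big(\beta-\tfrac32x\big)\ge E/6 .$$
So $(\partial_t-\mathcal A)Z\ge E/7$ for large $t$. Also $g^2\le Z\le3g^2$. For $K$ large, (15) and Lemma 4, applied to $\pm z-KZ$, give $|z|\le KZ$. That is,
$$u(x,t)=g-\frac{g^2}M\log(x+g)+O(g^2)\qquad(0<x\le1). \tag{16}$$

*Step 3: conclusion.* Let $x\to0$ in (16) and use $g=M/t+O(t^{-3/2})$. This gives $a=\gamma+Mt^{-2}\log t+O(t^{-2})$. Hence, almost everywhere,
$$\Big(\frac M\gamma\Big)'=\frac{a^2}{\gamma^2}=1+\frac{2\log t}t+O\Big(\frac1t\Big).$$
Integration gives $M/\gamma=t+\log^2t+O(\log t)$. The $L^1$ bound in (III) follows from $d=O(\gamma^2)$. The $L^\infty$ bound follows from (15) and (16). ∎

## 6. The exponential regimes

We show that (F) implies (I) if $\mu>0$, and (II) if $\mu=0$. This completes the proof of Theorem 1. We drop the index $\mu$ from $H,\lambda,\rho,\phi,\Phi$.

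Let $w=n-B_\mu$ and $V=\int_x^\infty w$. Then
$$V_t=LV-w^2,\qquad L=x^2\partial_x^2+b_\mu\partial_x,\qquad V(0,t)=\int_t^\infty a^2ds. \tag{17}$$
Put $\alpha=x\coth\frac{x+\mu}2$. Then
$$L=\partial_y^2+(\alpha-3)\partial_y,\qquad \rho_y/\rho=(3-\alpha)/2,\qquad \alpha_y=\alpha-(\alpha^2-x^2)/2.$$
Thus $(\alpha-3)^2/4+\alpha_y/2=Q_\mu$, and
$$L(\rho f)=-\rho Hf .$$

### 6.1. The linear flow

Define $\mathcal Tf=-\partial_x(\rho f)$ and $\|f\|_*=\|(1+y^2)f\|_{L^2(dy)}$, and write $\langle f_1,f_2\rangle=\int f_1f_2\,dy$. Since $\rho\in H^1(dy)$,
$$\|\mathcal Tf\|_1=\|(\rho f)_y\|_{L^1(dy)}\le C\|f\|_{H^1(dy)} .$$
Let $r(t)=e^{-\lambda t}$ if $\mu>0$, and $r(t)=(1+t)^{-3/2}e^{-t/4}$ if $\mu=0$.

**Lemma 9.** We have $\lambda_0=\frac14$. The function $\lambda_\mu$ is strictly increasing, with limits $\frac14$ as $\mu\to0$ and $2$ as $\mu\to\infty$. For each $\mu\ge0$ there is $c_\mu>0$ such that, whenever $\|f\|_*<\infty$,
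$$\|\mathcal Te^{-tH}f\|_1\le C(1+t^{-1/2})\,r(t)\|f\|_*\quad(t>0),$$
$$r(t)^{-1}\mathcal Te^{-tH}f\to c_\mu\langle f,\phi\rangle\Phi\quad\text{in }L^1\text{ as }t\to\infty .$$

*Proof.* By (2), $q=Q_0-\frac14$ satisfies $x^2/12\le q\le x^2/4$. Hence $\lambda_0=\frac14$, and it is not an eigenvalue.

*The case $\mu>0$.* The essential spectrum is $[\frac94,\infty)$. The potential $Q_\mu$ increases strictly with $\mu$ to $Q_\infty=\frac94-x+\frac{x^2}4$, and $0<Q_\infty-Q_\mu\le2e^{-\mu}$. The operator $H_\infty$ has the positive eigenfunction $x^{1/2}e^{-x/2}$, with eigenvalue $2$. Therefore $2-2e^{-\mu}\le\lambda_\mu<2$.

It follows that $\lambda_\mu$ is a simple isolated eigenvalue with a positive eigenfunction, and that it increases strictly. Compactly supported trial functions show that $\lambda_\mu\to\frac14$ as $\mu\to0$. The semigroup statements follow from the spectral theorem, since the form norm of $H$ controls the $H^1$ norm.

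*The case $\mu=0$.* The Dirichlet operator $-\partial_y^2+q$ on $y>0$ is at least $\frac1{12}$. So for $|k|\le\frac14$, the equation $-\varphi''+q\varphi=k^2\varphi$ has a unique solution $\varphi_k$ with $\varphi_k(0)=1$ that is square integrable at $+\infty$. It is analytic in $k^2$ with values in $H^1(0,\infty)$, and it is real for real $k$. As $q$ decays exponentially at $-\infty$, the Volterra equation for $\varphi_k$ gives
$$|\varphi_k|\le C(1+|y|),\qquad |\varphi_k'|\le C\qquad(y\le0,\ 0\le k\le\tfrac14).$$
Consequently $\langle f,\varphi_k\rangle\mathcal T\varphi_k$ is a continuous $L^1$-valued function of $k\in[0,\frac14]$, with norm at most $C\|f\|_*$.

For $\phi=\varphi_0$ we have $(\phi\phi')'=\phi'^2+q\phi^2>0$, so $\phi\phi'<0$ everywhere. Thus $\phi$ is positive, decreasing and convex.

Let $j_k\sim e^{-iky}$, as $y\to-\infty$, be the Jost solution, and let $D(k)=j_k'\varphi_k-j_k\varphi_k'$. This function is continuous for $\operatorname{Im}k\ge0$, and $D(0)=-\phi'(-\infty)>0$. For real $k$ we have $j_k\bar D-\bar j_kD=2ik\varphi_k$. In particular, $D$ has no zero on $[0,\frac14]$.

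The kernel of $(H-\frac14-k^2)^{-1}$ is $j_k(\min(y,y'))\,\varphi_k(\max(y,y'))/D(k)$. Its imaginary part at real $k$ is therefore $k\varphi_k(y)\varphi_k(y')/|D(k)|^2$. Stone's formula gives
$$e^{t/4}e^{-tH}f=\frac2\pi\int_0^{1/4}e^{-k^2t}\frac{k^2}{|D(k)|^2}\langle f,\varphi_k\rangle\varphi_k\,dk+R_tf .$$
Here $R_t$ is the contribution of the spectrum of $H-\frac14$ above $\frac1{16}$. By the spectral theorem,
$$\|R_tf\|_{H^1}\le C(1+t^{-1/2})e^{-t/16}\|f\|_{L^2}.$$
Apply $\mathcal T$ and substitute $k=s/\sqrt t$. Both claims follow, with $c_0=(2\sqrt\pi D(0)^2)^{-1}$. ∎

### 6.2. Estimates near zero energy

Call $\theta>0$ *attained* if $\|w(t)\|_1=O(e^{-\theta t})$. By (F), some exponent is attained. Set $\bar\theta=\lambda$ if $\mu>0$, and $\bar\theta=\frac6{25}$ if $\mu=0$.

**Lemma 10.** Let $\theta<\bar\theta$ be attained. Put $x_0(t)=e^{-\kappa t}$, where $\kappa=(2-\lambda)/2$ if $\mu>0$ and $\kappa=5\theta/7$ if $\mu=0$. There is $\delta>0$ such that, for $0<x\le\delta$ and large $t$,
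$$|w|\le C(x+x_0)e^{-\theta t}\quad(\mu>0),\qquad\qquad |w|\le Cx_0\quad(\mu=0).$$

*Proof.* By (7), $|w(\delta,t)|\le C_\delta e^{-\theta t}$ for every $\delta>0$.

*The case $\mu>0$.* The equation for $w$ is
$$w_t=x^2w_{xx}+(x^2+2B_\mu+2w)w_x+(2x-2+2B_\mu')w .$$
Let $h=K_1xe^{-\theta t}+K_2e^{-(\theta+\kappa)t}$. Then $0\le xh_x\le h$ and $h_t\ge-(2-\kappa)h$. So $h$ is a supersolution and $-h$ is a subsolution wherever
$$3x+2B_\mu/x+2B_\mu'+2K_1e^{-\theta t}\le\kappa .$$
Choose $\delta$ so that the first three terms sum to at most $\kappa/2$ on $(0,\delta]$. Choose $K_1$ so that $h\ge|w|$ at $x=\delta$. Then choose $t_0$ so that the last term is at most $\kappa/2$ for $t\ge t_0$. Finally, choose $K_2$ so that $h\ge|w|$ at $t=t_0$. Lemma 4 gives $|w|\le h$.

*The case $\mu=0$.* We use the identity $J[BU]=x^2BU_x+B^2U(U-1)$. Let $p=\frac75$, $\varepsilon(t)=Ke^{-\theta t}$ and $R=pxB-B^2\ge0$. Then
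$$R'-pR/x=(p-1)(2-p)x+O(x^2)=\tfrac6{25}x+O(x^2).$$
Define
$$n^+=B(1+\varepsilon x^{-p}),\qquad n^-=B(1-G),\qquad G=\frac{p\varepsilon}{x^p+\varepsilon}.$$

We have $J[n^+]=-\varepsilon Rx^{-p}+\varepsilon^2(Bx^{-p})^2$, and $Bx^{-p}$ is decreasing. Hence, for small $x$,
$$\partial_xJ[n^+]\le-\varepsilon x^{-p}(R'-pR/x)\le-\theta\varepsilon x^{-p}B=n_t^+ .$$
Next, $0<G<p$, $xG_x=-G(p-G)$, and $J[n^-]=RG-B(x-B)G^2$. Hence, for small $x$,
$$\partial_xJ[n^-]\ge(R'-pR/x-Cx^2)G\ge\theta BG\ge n^-_t .$$
Both inequalities hold on an interval $(0,\delta]$ that does not depend on $K$.

Note that $G\ge\min\{1,(p-1)\varepsilon x^{-p}\}$, that $n^-\le0$ where $G\ge1$, and that $Bx^{-p}$ has a positive lower bound on $(0,\delta]$. So for $K$ large, $n^-\le n\le n^+$ at $t=2$ and at $x=\delta$. Lemma 4 gives
$$-p\varepsilon^{1/p}\le-xG\le w\le\varepsilon x^{1-p}.$$
Thus $w\le\varepsilon^{1/p}$ for $\varepsilon^{1/p}\le x\le\delta$. For smaller $x$, (K2) gives $w\le C\varepsilon^{1/p}$. Since $\varepsilon^{1/p}=K^{1/p}x_0$, the lemma follows. ∎

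### 6.3. Improving the rate

Let $\theta<\bar\theta$ be attained, and take $\kappa,x_0,\delta$ from Lemma 10. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$\Psi=\chi(y+\kappa t)\,V/\rho .$$
By (17), $\Psi_t+H\Psi=F$, where
$$|F|\le\frac C\rho\Big(w^2\mathbf 1_{x\ge x_0}+(|V|+x|w|)\mathbf 1_{x_0\le x\le ex_0}\Big).$$
We estimate the terms as follows.

- If $\mu>0$, then $\rho\asymp x^{3/2}$ near zero. Lemma 10 and (17) give $|V|+x_0|w|\le Cx_0^2e^{-\theta t}$ for $x\le ex_0$. So $|F|\le C(e^{-(\theta+\kappa/2)t}+e^{-2\theta t})$ on $[x_0,\delta]$.
- If $\mu=0$, then $\rho\asymp x^{1/2}$ near zero, and $|V|+x_0|w|\le Cx_0^2$ for $x\le ex_0$. So $|F|\le Cx_0^{3/2}=Ce^{-15\theta t/14}$ on $[x_0,\delta]$.
- For $x\ge\delta$, we have $|w|\le C\min(e^{-\theta t},m)$ and $\rho\asymp(xm)^{1/2}$. So $|F|\le Ce^{-3\theta t/2}x^{-1/2}$.

Let $\sigma=1+\kappa/4$ if $\mu>0$, and $\sigma=\frac{15}{14}$ if $\mu=0$. This number does not depend on $\theta$. The interval $[x_0,\delta]$ has length $O(t)$ in the variable $y$, and $w-\mathcal T\Psi=-\partial_x((1-\chi)V)$. Therefore
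$$\|F(t)\|_*+\|w(t)-\mathcal T\Psi(t)\|_1=O(e^{-\theta't})\qquad\text{for every }\theta'<\sigma\theta. \tag{18}$$

The function $\Psi$ vanishes for $y\le-\kappa t$. By (3) and (7), the functions $\Psi,\Psi_y,\Psi_{yy},\Psi_t$ decay exponentially in $x$. So for every large $t_0$,
$$\Psi(t)=e^{-(t-t_0)H}\Psi(t_0)+\int_{t_0}^te^{-(t-s)H}F(s)\,ds. \tag{19}$$
By Lemma 9 and (18), every positive exponent below $\min(\sigma\theta,\lambda)$ is attained. Iterating, every positive $\theta<\bar\theta$ is attained.

In both cases $\sigma\bar\theta>\lambda$. For $\mu=0$ this is the inequality
$$\frac{15}{14}\cdot\frac6{25}=\frac9{35}>\frac14 .$$
We may therefore fix $\theta<\bar\theta$ so that (18) holds with some $\theta'>\lambda$.

Apply $r(t)^{-1}\mathcal T$ to (19). The integral over $[t-1,t]$ tends to zero. For $s\le t-1$, the ratio $r(t-s)/r(t)$ is at most $(1+s)^{3/2}e^{\lambda s}$, and it tends to $e^{\lambda s}$ as $t\to\infty$. Lemma 9 and dominated convergence give $w(t)/r(t)\to A\Phi$ in $L^1$, where, for every large $t_0$,
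$$A=c_\mu\Big(e^{\lambda t_0}\langle\Psi(t_0),\phi\rangle+\int_{t_0}^\infty e^{\lambda s}\langle F(s),\phi\rangle\,ds\Big). \tag{20}$$
This proves Theorem 1. ∎

## 7. Proofs of Theorems 3 and 2

**Proof of Theorem 3(b).** We first show that two distinct threshold data cannot be ordered. Suppose that $n\le\tilde n$ are the corresponding solutions. By the strong maximum principle, $z=\tilde n-n$ is positive for $x,t>0$. It solves $z_t=(x^2z_x+bz)_x$, where $b=x^2-2x+n+\tilde n$. By (7), $b\to b_0$ locally uniformly.

Fix $\varepsilon>0$ and put $x_\varepsilon=e^{-\pi/(2\varepsilon)}$. Let $\psi=\cos(\varepsilon\log x)$ on $[x_\varepsilon,1]$, extended by $0$ to the left and by $1$ to the right. On $(x_\varepsilon,1)$ we have $\psi'\ge0$ and $(x^2\psi')'=x\psi'-\varepsilon^2\psi$. By (2), also $b\le x$ there for large $t$. Hence
$$\frac d{dt}\int z\psi\,dx=(x^2z\psi')\big|_{x_\varepsilon^+}+\int_{x_\varepsilon}^1z\big[(x-b)\psi'-\varepsilon^2\psi\big]dx\ge-\varepsilon^2\int z\psi\,dx .$$
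For small $\varepsilon$, this contradicts the exponential decay of $\|z\|_1$.

A datum above a threshold datum has $\mu=0$ by (K4). A datum below one cannot be slow, because its excess $(N(t)-N_c)_+$ decays exponentially. In both cases the threshold regime has just been excluded, so (b) follows. ∎

**Proof of Theorem 3(a).** The slow set is open by Proposition 8. The subcritical set is $\{N(\infty)<N_c\}$, which is open by contraction. If $n^{\rm in}$ is a threshold datum, then (b) shows that $(1+\varepsilon)n^{\rm in}$ is slow and $(1-\varepsilon)n^{\rm in}$ is subcritical. ∎

**Proof of Theorem 3(c).** Assume first that equality holds at $x=0$. The function $V=\int_x^\infty(n-B_\nu)$ is continuous on $[0,\infty]\times[0,\infty)$. It vanishes at $x=\infty$ and is nonnegative at $t=0$.

We claim that $V\ge0$. Otherwise, for some $\varepsilon>0$, the function $V+\varepsilon(1+t)$ has a first zero $(x_1,t_1)$, with $t_1>0$ and $x_1<\infty$. Equation (5) excludes $x_1>0$. If $x_1=0$, then $0\le V_x(0^+,t_1)=-a(t_1)$. By (K3), $a=0$ on $(0,t_1]$. Hence $V(0,t_1)=V(0,0)=0$, a contradiction.

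Thus $N(t)\ge\int B_\nu=N(0)$. So no photons are lost, $\mu=\nu$, and the solution is not slow. If $n^{\rm in}\ne B_\nu$, the strong maximum principle gives $V>0$ for $x,t>0$.

Suppose that $A=0$. Then (20) and (18) give $\langle\Psi(t),\phi\rangle=O(e^{-\theta't})$ with $\theta'>\lambda$. Since $\Psi\ge0$, we get
$$\int_IV\,dx=O(e^{-\theta't})\qquad\text{on every interval }I=(\delta,1/\delta).$$
Choose $\delta$ so small that the principal Dirichlet eigenvalue $\lambda_I$ of $-L$ on $I$ is below $\theta'$. This is possible because $\lambda_I\to\lambda$ as $\delta\to0$. By (17), the function $Z=1-e^{-V/\delta^2}$ satisfies
$$Z_t-LZ=\delta^{-2}e^{-V/\delta^2}(x^2/\delta^2-1)V_x^2\ge0\quad\text{on }I.$$
Comparison with the principal eigenfunction gives $\int_IV\ge\delta^2\int_IZ\ge ce^{-\lambda_It}$ for $t\ge1$. This is a contradiction, so $A\ne0$.

Finally, let $\nu=0$ and $N(0)>N_c$. Choose $x_1>0$ so that $n^{\rm in}\mathbf 1_{x>x_1}$ has mass $N_c$. This datum satisfies the hypothesis with equality at zero, so it is a threshold datum. By (b), $n^{\rm in}$ is slow. ∎

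**Proof of Theorem 2.** The exponential bound is alternative (F) of Proposition 8.

Let $\bar n$ be the solution with datum $C_*m$, and write $\bar\gamma$ for its function $\gamma$. This datum lies strictly above the threshold datum $B$, so $\bar n$ is slow. By (3) and (K4), every solution satisfies $\gamma(t)\le\bar\gamma(t-1)\le C/t$ for $t\ge1$. Then (12) gives $d(t)\le Ct^{-2}$ with an absolute constant. Hence every slow solution satisfies
$$\|n(t)-B\|_1\le M\bar\gamma(t-1)+Ct^{-2}=\frac{M^2}{t+\log^2t+O(\log t)},$$
with constants independent of the datum. All other solutions satisfy (F). This proves the upper bound.

The matching lower bound is $\|\bar n(t)-B\|_1\ge M\bar\gamma(t)$. Since $M^2=\pi^4/9$, the theorem follows. ∎

## References

1. J. Ballew, G. Iyer, C. D. Levermore, H. Liu, R. L. Pego, *Global dynamics and photon loss in the Kompaneets equation*, SIAM J. Math. Anal. 55 (2023); arXiv:2208.09755.
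2. M. Escobedo, M. A. Herrero, J. J. L. Velázquez, *A nonlinear Fokker–Planck equation modelling the approach to thermal equilibrium in a homogeneous plasma*, Trans. Amer. Math. Soc. 350 (1998).
3. C. D. Levermore, H. Liu, R. L. Pego, *Global dynamics of Bose–Einstein condensation for a model of the Kompaneets equation*, SIAM J. Math. Anal. 48 (2016); arXiv:1512.06780.
4. R. Khatri, R. A. Sunyaev, J. Chluba, *Does Bose–Einstein condensation of CMB photons cancel μ distortions created by dissipation of sound waves in the early Universe?*, arXiv:1110.0475.
5. Z. Haba, *Linearized Kompaneetz equation as a relativistic diffusion*, arXiv:0910.2253.
6. A. Lasota, J. A. Yorke, *On the existence of invariant measures for piecewise monotonic transformations*, Trans. Amer. Math. Soc. 186 (1973).
7. F. Merle, H. Zaag, *Optimal estimates for blowup rate and behavior for nonlinear heat equations*, Comm. Pure Appl. Math. 51 (1998).
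8. M. Murata, *Positive solutions and large time behaviors of Schrödinger semigroups, Simon's problem*, J. Funct. Anal. 56 (1984).
9. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996, Chapters VI–VII.
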